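\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:nec}}
\newtheorem*{thmB}{Theorem \ref{thm:suff}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hy}{\mathcal H}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\mc}[2]{\langle #1\rangle_{#2}}

\title{The Betti numbers of tropical Poincar\'e duality spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a set of density zero, the sequences which occur as the tropical Betti numbers of a local tropical Poincar\'e duality fan. First, we show that these numbers always form the $f$-vector of a Cohen--Macaulay complex, so that they obey Macaulay's inequalities. Next, we prove a gluing theorem for local tropical Poincar\'e duality spaces. Finally, we glue Bergman fans of paving matroids to show that, in every dimension, almost every solution of Macaulay's inequalities is realized, over $\Z$ and with all weights equal to one. In particular the Betti numbers, which are log-concave for fans of matroids, need not even be unimodal.
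\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a rational balanced fan of dimension $d$. Its tropical cohomology is concentrated in the groups $H^0(\Sigma,\F^p)$, whose ranks $b_0,\dots,b_d$ we call the \emph{Betti numbers} of $\Sigma$. Following Aksnes \cite{Aks23}, the fan is a \emph{local tropical Poincar\'e duality space}, or \emph{local TPD space}, if the star of each face satisfies tropical Poincar\'e duality. These are the homologically smooth fans of Amini and Piquerez \cite{AP24}. They are the local models in the comparison of tropical and complex cohomology in \cite{AAPS}.

Aksnes asked which fans are local TPD spaces. He answered this in dimension one, and gave a homological criterion in general. The known examples include Bergman fans of matroids \cite{JRS18}, quasilinear fans \cite{AP24}, certain fans of curve arrangements \cite{Aks24}, and a fan of Babaee and Huh \cite{BH17,Aks23}. No classification is known. As for simplicial spheres or Cohen--Macaulay complexes, one can measure the extent of the class by its numerical invariants.

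\begin{question}\label{q:main}
Which sequences are the Betti numbers of a local TPD space?
\end{question}

The answer is best expressed through the \emph{$h$-vector} $(h_0,\dots,h_d)$, defined by
\[
\sum_{p=0}^d b_pt^p=\sum_{i=0}^d h_it^i(1+t)^{d-i}.
\]
For the Bergman fan of a matroid, the $b_p$ are the unsigned coefficients of the reduced characteristic polynomial \cite{Zha13}, and count the faces of the reduced broken circuit complex. This complex is shellable \cite{Bjo92}, so $h$ is an \emph{M-sequence}, meaning that it satisfies Macaulay's inequalities. Moreover, both $b$ and $h$ are log-concave \cite{AHK18,ADH23}.

A general fan has no broken circuit complex. We show that Macaulay's inequalities nevertheless hold, and that they follow from the vanishing condition in Aksnes's criterion alone.

\begin{thmA}
Let $R$ be a nonzero commutative ring and $\Sigma$ a fan of pure dimension $d$. Suppose that the tropical Borel--Moore homology over $R$ of every star is concentrated in degree $d$, as is the case if $\Sigma$ is a local TPD space over $R$. Then the $h$-vector of $\Sigma$ is an M-sequence.
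\end{thmA}

By Stanley's theorem \cite[Chapter II]{Sta96}, this says that the Betti numbers are the face numbers of a Cohen--Macaulay complex of dimension $d-1$.

Our main result is that there are essentially no other restrictions. Write $\mc{\xi}{i}=\xi(\xi+1)\cdots(\xi+i-1)/i!$. To nonnegative integers $h_1,\dots,h_d$ we attach the real \emph{parameters} $\xi_i\geq0$ defined by $h_i=\mc{\xi_i}{i}$, and we set $\xi_{d+1}=0$. The real form of Macaulay's theorem \cite{BFS87} states that the parameters of an M-sequence satisfy
\begin{equation}\label{eq:lovasz}
\xi_1\geq\xi_2\geq\dots\geq\xi_d .
\end{equation}

\begin{thmB}
Let $d\geq1$.
\begin{enumerate}
\item If $h_1,\dots,h_d$ are positive integers with $\xi_i-\xi_{i+1}\geq10d\sqrt{\xi_i}$ for $1\leq i\leq d$, then $(1,h_1,\dots,h_d)$ is the $h$-vector of a $d$-dimensional local TPD space over $\Z$ with all weights one.
\item For every M-sequence, with parameters $\xi_i$, there is such a space whose parameters $\xi_i'$ satisfy $\xi_i\leq\xi_i'\leq\xi_i+4d^2$ for all $i$.
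\end{enumerate}
\end{thmB}

It follows that, among the M-sequences with $h_1\leq n$, all but a proportion $O(n^{-1/2})$ are realized (Corollary \ref{cor:density}). Thus Question \ref{q:main} is answered, in all dimensions and over all rings, outside a set of density zero. We do not decide the remaining sequences, for which some inequality in \eqref{eq:lovasz} is close to an equality.

It also follows that the theorem of Adiprasito, Huh and Katz \cite{AHK18} does not extend from matroids to local TPD spaces, even over $\Z$ and with weights one. Log-concavity fails in every dimension $d\geq3$, and unimodality in every dimension $d\geq5$ (Corollary \ref{cor:unimodal}).

The fans are built with a gluing theorem (Theorem \ref{thm:glue}). Given several local TPD spaces containing regions which tile a common fan $B$, we delete these regions and join what is left. On the level of cycles, the result is $\Sigma_1+\dots+\Sigma_r-B$. The closest earlier constructions are Shaw's sum of two tropical surfaces along boundary curves \cite{Sha15}, and the cancellation of overlapping cones used by Babaee and Huh \cite{BH17}. The proof of Theorem \ref{thm:nec} is inspired by the theorem of Eisenbud, Popescu and Yuzvinsky \cite{EPY03} that the dual of an Orlik--Solomon algebra has a linear resolution. It takes the form of a division lemma in the style of de Rham and Saito \cite{Sai76}.

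\subsection*{Organization}
Section \ref{sec:prelim} recalls the criterion for local TPD and the matroids we need. In Section \ref{sec:nec} we prove Macaulay's inequalities. Section \ref{sec:glue} contains the gluing theorem. In Section \ref{sec:real} we construct fans with prescribed Betti numbers, and close with two questions.

\section{Preliminaries}\label{sec:prelim}

In this section, we fix notation and state the results which are used without proof.

\subsection{Fans and tropical homology}
All fans are rational with respect to a lattice $N$, and we use the same letter for a fan and its support. In a fan of pure dimension $d$, the cones of dimension $d$ and $d-1$ are the \emph{facets} and \emph{ridges}. For a cone $\gamma$, let $L(\gamma)\subset N$ be the lattice of its linear span, and let
\[
\F_p^\Sigma(\gamma)=\sum_{\alpha\supseteq\gamma}\ext^pL(\alpha)\subset\ext^pN,
\]
the sum being over the facets containing $\gamma$. The Betti number $b_p(\Sigma)$ is the rank of $\F_p^\Sigma(0)$. Taking the product with $\R$ multiplies $\sum b_pt^p$ by $1+t$, so it only appends a zero to the $h$-vector.

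The inclusions make $\F_p^\Sigma$ a cellular cosheaf. For any cellular cosheaf $\G$, let $H_q^\gamma(\G)$ be the homology of the cellular complex whose term of degree $q$ is
\[
\bigoplus_{\sigma\supseteq\gamma,\ \dim\sigma=q}\G(\sigma).
\]
This is the local homology of $\G$ at a point in the relative interior of $\gamma$, and as such is unchanged by subdivision. The group $H_q^\gamma(\F_p^\Sigma\otimes R)$ is the tropical Borel--Moore homology over $R$ of the star of $\gamma$ \cite[\S3.1]{Aks23}.

\subsection{Local tropical Poincar\'e duality}
Suppose that $\Sigma$ is balanced with all weights one. Let $\Lambda_\alpha$ be the generator of $\ext^dL(\alpha)$ given by the orientation of the facet $\alpha$. For $u\in\operatorname{Hom}(\F^\Sigma_{d-p}(\gamma),\Z)$, the contractions $(u\,\lrcorner\,\Lambda_\alpha)_{\alpha\supseteq\gamma}$ form a cycle, and this defines the cap product
\[
\operatorname{Hom}(\F^\Sigma_{d-p}(\gamma),\Z)\longrightarrow H_d^\gamma(\F_p^\Sigma).
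\]
The fan is a local TPD space over $\Z$ if these maps are isomorphisms and $H_q^\gamma(\F_p^\Sigma)=0$ for $q\neq d$, for all $\gamma$ and $p$. This property does not depend on the subdivision. Since all the groups involved are free, it implies the same property over every ring $R$.

For a ridge $\beta$ of a facet $\alpha$, let $v_{\alpha/\beta}\in N/L(\beta)$ be the primitive vector pointing into $\alpha$. We use the following criterion.

\begin{theorem}[{\cite[\S5.2]{Aks23}}]\label{thm:crit}
A fan $\Sigma$ of pure dimension $d$, with all weights one, is a local TPD space over $\Z$ if and only if both of the following hold.
\begin{enumerate}
\item[(U)] For each ridge $\beta$, the integer linear relations among the $v_{\alpha/\beta}$ are exactly the multiples of $\sum_\alpha v_{\alpha/\beta}=0$.
\item[(V)] $H_q^\gamma(\F_p^\Sigma)=0$ for all $\gamma$, all $p$ and all $q\neq d$.
\end{enumerate}
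\end{theorem}

\subsection{Paving matroids}
The Bergman fan $\Sigma_M\subset\R^E/\R\mathbf 1$ of a loopless matroid $M$ on $E$ consists of the points $x$ all of whose \emph{upper level sets} $\{e\mid x_e>\lambda\}$, for $\lambda\in\R$, are flats. With all weights one, it is a local TPD space over $\Z$ \cite[\S5]{JRS18}. So is $\Sigma_M\times\R^k$, which is obtained by adding coloops. By \cite{Zha13} and the broken circuit theorem \cite{Bjo92}, for any total order on $E$, the number $b_p(\Sigma_M)$ counts the $p$-subsets of $E\setminus\{\min E\}$ which contain no broken circuit.

Let $i\geq1$ and $|E|\geq i+1$. Let $\Hy$ be a family of proper subsets of $E$, each with at least $i+1$ elements, any two of which share at most $i-1$ elements. It defines a \emph{paving matroid} $M$ of rank $i+1$. The proper flats of $M$ are the sets with at most $i-1$ elements, the members of $\Hy$, and the $i$-sets contained in no member of $\Hy$. We call an element \emph{free} if it lies in no member of $\Hy$.

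\begin{lemma}\label{lem:paving}
Let $c=|E|-i-1$. Then $h_j(\Sigma_M)=\mc cj$ for $j<i$, and
\[
h_i(\Sigma_M)=\mc ci-\sum_{H\in\Hy}\binom{|H|-1}{i}.
\]
\end{lemma}
\begin{proof}
Broken circuits have at least $i$ elements. Those with exactly $i$ elements are the $i$-subsets of the sets $H\setminus\{\min H\}$, for $H\in\Hy$. Hence $b_p=\binom{c+i}{p}$ for $p<i$, and $b_i=\binom{c+i}{i}-\sum_H\binom{|H|-1}{i}$. Now use the identity $\sum_{p\leq i}\binom{c+i}{p}t^p=\sum_{j\leq i}\mc cj\,t^j(1+t)^{i-j}$.
\end{proof}

\section{Necessary conditions on the Betti numbers}\label{sec:nec}

In this section, we prove a division lemma in the tropical cohomology ring, and use it to interpret the $h_i$ as dimensions.

\subsection{A division lemma}
Let $\Sigma$ be a fan of pure dimension $d$ with $H_q^\gamma(\F_p^\Sigma\otimes\Q)=0$ for all $\gamma$, all $p$ and all $q\neq d$. Put $A(\gamma)=\bigoplus_p\operatorname{Hom}(\F_p^\Sigma(\gamma),\Q)$. This graded algebra is the quotient of $\ext N_\Q^*$ by the ideal of forms vanishing on every facet containing $\gamma$. Choose generic $\omega_1,\dots,\omega_d\in N_\Q^*$, so that for each cone $\sigma$ the forms $\omega_1,\dots,\omega_{\dim\sigma}$ are linearly independent on $L(\sigma)$.

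\begin{proposition}\label{prop:division}
Let $k\geq1$ and $p+k\leq d$. If $a\in A^p(0)$ satisfies $\omega_1\cdots\omega_k\,a=0$, then $a$ lies in the ideal $(\omega_1,\dots,\omega_k)$.
\end{proposition}
\begin{proof}
Let $V$ be the span of $\omega_1,\dots,\omega_k$. To a nonnegatively graded $\ext V$-module $A$ we attach the complex
\[
T(A)\colon\quad \operatorname{Sym}^pV\otimes A^0\to\operatorname{Sym}^{p-1}V\otimes A^1\to\dots\to V\otimes A^{p-1}\to A^p\to A^{p+k},
\]
placed in degrees $0,\dots,p+1$. The last map is multiplication by $\omega_1\cdots\omega_k$, and the others send $f\otimes a$ to $\sum_j(\partial f/\partial\omega_j)\otimes\omega_ja$. The functor $T$ is exact. We claim that
\begin{equation}\label{eq:claim}
H^t(T(A(\gamma)))=0\qquad\text{for all $t\leq p$ and all cones $\gamma$.}
\end{equation}
The proposition is the case $t=p$ and $\gamma=0$.

Suppose first that $\dim\gamma\geq k$. Choose $v_1,\dots,v_k\in L(\gamma)_\Q$ dual to $\omega_1,\dots,\omega_k$. These vectors are tangent to every facet containing $\gamma$, so contraction with them is well defined on $A(\gamma)$. The contractions and the $\omega_j$ make $A(\gamma)$ a module over the Clifford algebra $\operatorname{End}(\ext V)$. Therefore $A(\gamma)$ is a graded free $\ext V$-module.

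A free summand generated in degree $s<p$ contributes to $T$ the part of total degree $p-s$ of the polynomial de Rham complex, which is exact. A summand generated in degree $p$ contributes the isomorphism $\Q\to\ext^kV$. A summand generated in higher degree contributes nothing in degrees at most $p$. This proves \eqref{eq:claim} for $\gamma$.

Now let $m=\dim\gamma<k$, and assume \eqref{eq:claim} for all larger cones. Let $C^j$ be the sum of the $A(\sigma)$ over the $j$-dimensional cones $\sigma\supseteq\gamma$. Dualizing the vanishing hypothesis gives an exact sequence of $\ext V$-modules
\[
0\to A(\gamma)\to C^{m+1}\to\dots\to C^d\to Z^d\to0,
\]
where $Z^d$ is the cokernel. Split it into short exact sequences $0\to Z^{j-1}\to C^j\to Z^j\to0$, with $Z^m=A(\gamma)$. For $t\leq p$ we have $H^t(T(C^j))=0$, so $H^{t-1}(T(Z^j))$ surjects onto $H^t(T(Z^{j-1}))$. Hence $H^t(T(A(\gamma)))$ is a quotient of $H^{t-d+m}(T(Z^d))$. This group is zero, because $t\leq d-k<d-m$.
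\end{proof}

\subsection{Macaulay's inequalities}
Write $A_k=A(0)/(\omega_1,\dots,\omega_k)$ and $n_{k,p}=\dim A_k^p$.

\begin{lemma}\label{lem:h}
We have $h_i(\Sigma)=n_{d-i+1,\,i}$ for $1\leq i\leq d$.
\end{lemma}
\begin{proof}
Multiplication by $\omega_k$ gives an exact sequence $A_k^p\to A_{k-1}^{p+1}\to A_k^{p+1}\to0$, so that
\begin{equation}\label{eq:n}
n_{k-1,p+1}\leq n_{k,p}+n_{k,p+1}.
\end{equation}
Suppose that $p+k\leq d$. If $\omega_ka\in(\omega_1,\dots,\omega_{k-1})$, then $\omega_1\cdots\omega_k\,a=0$. So the first map is injective by Proposition \ref{prop:division}, and \eqref{eq:n} is an equality. The polynomials $P_k=\sum_{p\leq d-k}n_{k,p}t^p$ therefore satisfy
\[
P_{k-1}=(1+t)P_k+n_{k,d-k+1}\,t^{d-k+1}.
\]
Since $P_0=\sum b_pt^p$ and $P_d=1$, the lemma follows.
\end{proof}

For $i\geq1$, each positive integer has a unique expansion $n=\sum_{j=l}^i\binom{m_j}{j}$ with $m_i>\dots>m_l\geq l\geq1$. Put $n^{(i)}=\sum_j\binom{m_j}{j+1}$ and $n^{\langle i\rangle}=\sum_j\binom{m_j+1}{j+1}=n+n^{(i)}$, both being zero for $n=0$. A sequence of nonnegative integers is an \emph{M-sequence} if $h_0=1$ and $h_{i+1}\leq h_i^{\langle i\rangle}$ for all $i\geq1$.

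\begin{theorem}\label{thm:nec}
Let $R$ be a nonzero commutative ring and $\Sigma$ a fan of pure dimension $d$. Suppose that the tropical Borel--Moore homology over $R$ of every star is concentrated in degree $d$, as is the case if $\Sigma$ is a local TPD space over $R$. Then the $h$-vector of $\Sigma$ is an M-sequence.
\end{theorem}
\begin{proof}
A bounded chain complex of free $R$-modules which is exact below degree $d$ remains so after tensoring with a residue field of $R$. By universal coefficients, the groups $H_q^\gamma(\F_p^\Sigma)$ with $q\neq d$ are then finite. We may thus assume that $R=\Q$.

By Lemma \ref{lem:h}, the $h_i$ are nonnegative. Let $1\leq i<d$ and $k=d-i+1$. The algebra $A_k$ is a graded quotient of an exterior algebra, so its standard monomials for a monomial order are the faces of a simplicial complex. The Kruskal--Katona theorem \cite[Chapter II]{Sta96} gives $n_{k,i+1}\leq n_{k,i}^{(i)}$. By \eqref{eq:n},
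\[
h_{i+1}=n_{k-1,i+1}\leq n_{k,i}+n_{k,i+1}\leq h_i+h_i^{(i)}=h_i^{\langle i\rangle}.\qedhere
\]
\end{proof}

\section{Gluing local tropical Poincar\'e duality spaces}\label{sec:glue}

From now on, all local TPD spaces are over $\Z$ and have all weights one. In this section, we describe the gluing data and then prove that gluing preserves local TPD.

\subsection{Gluing data}
Let $N_0=N'\oplus\Z^k$, and let $S\subset N'_\R$ be a fan such that $B=S\times\R^k$ is a local TPD space of dimension $d$. Assume that each $\F_p^B(\gamma)$ is saturated in $\ext^pN_0$.

Let $\varphi\colon S\to\R^k$ be continuous and conewise integer linear. Let $K_1,\dots,K_r$, with $r\geq2$, be $k$-dimensional convex rational polyhedral cones, possibly containing lines, which cover $\R^k$ and have disjoint interiors. They define \emph{regions}
\[
Q_j=\{(s,w)\in B\mid w-\varphi(s)\in K_j\}.
\]
Define $Q_j^\circ$ in the same way from the interior of $K_j$, and put $W=B\setminus\bigcup_jQ_j^\circ$. The set $W$ has pure dimension $d-1$, and $W\cap Q_j=Q_j\setminus Q_j^\circ$ contains the origin.

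Finally, let $N_1,\dots,N_r$ be lattices containing $N_0$ as a saturated sublattice. Let $N$ be their amalgamated sum over $N_0$, so that $N/N_0=\bigoplus_jN_j/N_0$.

\begin{theorem}\label{thm:glue}
Let $\Sigma_j\subset(N_j)_\R$, for $1\leq j\leq r$, be local TPD spaces of dimension $d$, and put $P_j=\Sigma_j\setminus Q_j^\circ$. Assume the following.
\begin{enumerate}
\item[(G1)] $Q_j\subset\Sigma_j$, and $Q_j^\circ$ is open in $\Sigma_j$.
\item[(G2)] For $j\geq2$, there is a linear retraction $\pi_j\colon N_j\to N_0$ with $\pi_j(\Sigma_j)\subset B$.
\item[(G3)] $P_j\cap P_l\subset Q_j\cap Q_l$ for $j\neq l$.
\end{enumerate}
Then $\Sigma=P_1\cup\dots\cup P_r\subset N_\R$ is a local TPD space of dimension $d$, and
\[
b_p(\Sigma)-b_p(B)=\sum_{j=1}^r\bigl(b_p(\Sigma_j)-b_p(B)\bigr)\qquad\text{for all }p.
\]
The same formula therefore holds for the $h$-vectors.
\end{theorem}

\subsection{Proof of the gluing theorem}
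Choose a fan structure on $B\cup\bigcup_j\Sigma_j$ in which $B$ and all $\Sigma_j$ and $Q_j$ are subfans. By (G3), we have $P_j\cap W=Q_j\cap W$, and the sets $P_j\setminus W$ are pairwise disjoint. If a cone of $P_j$ is not contained in $W$, then it has the same star in $\Sigma$ as in $\Sigma_j$. It remains to check purity and the conditions of Theorem \ref{thm:crit} along $W$. We do so in three steps.

We will use that, for $j\geq2$ and a cone $\gamma\subset Q_j$, the retraction $\pi_j$ maps $\F_p^{\Sigma_j}(\gamma)$ into $\F_p^B(\gamma)$. Indeed, let $\alpha\supseteq\gamma$ be a facet of $\Sigma_j$ and $x$ a point in the relative interior of $\gamma$. Near $x$, the convex cone $\pi_j(\alpha)$ is covered by the facets of $B$ containing $\gamma$. Hence it lies in the span of one of them.

\subsubsection*{Step 1: ridges}
Let $\beta\subset W$ be a cone of dimension $d-1$. Near a general point of $\beta$, the fan $B$ is a linear space, which $W$ divides between two regions $Q_j$ and $Q_l$. We may assume that $l\geq2$. Let $v$ and $-v$ be the primitive vectors of $N/L(\beta)$ pointing into $Q_j$ and $Q_l$. Let $v_a$ and $v'_b$ be the primitive vectors of the facets containing $\beta$ in $P_j$ and in $P_l$ respectively. Balancing of $\Sigma_j$ and $\Sigma_l$ reads
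\begin{equation}\label{eq:bal}
v+\sum_av_a=0,\qquad -v+\sum_bv'_b=0.
\end{equation}
In particular $\beta$ lies in a facet of $\Sigma$, so $\Sigma$ is pure. Adding the two equations shows that $\Sigma$ is balanced at $\beta$.

Suppose that $\sum\lambda_av_a+\sum\lambda'_bv'_b=0$. Since $N_j\cap N_l=N_0$, the vector $\sum\lambda'_bv'_b$ lies in $N_0/L(\beta)$. It is then fixed by $\pi_l$, so it equals $mv$ for an integer $m$. Condition (U) for $\Sigma_l$ gives $\lambda'_b=m$ for all $b$, and (U) for $\Sigma_j$ gives $\lambda_a=m$ for all $a$. Thus $\Sigma$ satisfies (U).

\subsubsection*{Step 2: coefficients}
Fix $p$ and drop it from the notation. Let $\gamma\subset B$ be a cone, with $(s,w)$ in its relative interior. Then
\begin{equation}\label{eq:FB}
\F^B(\gamma)=\sum_{\eta\ni s}\ext^p(L(\eta)\oplus\Z^k),
\end{equation}
where $\eta$ runs over the facets of $S$ containing $s$. If $\gamma\subset Q_j$, then each lattice $L(\eta)\oplus\Z^k$ is that of a facet of $Q_j$ containing $\gamma$. Hence $\F^B(\gamma)\subset\F^{\Sigma_j}(\gamma)$.

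If $\gamma\subset W$, then each of these lattices is generated by $L(\beta)$ and a lift of $v$, for a ridge $\gamma\subseteq\beta\subset W$ as in Step 1. By \eqref{eq:bal}, its $p$-th exterior power lies in the sum of those of the facets of $\Sigma$ containing $\beta$. Hence $\F^B(\gamma)\subset\F^\Sigma(\gamma)$, and so
\[
\F^\Sigma(\gamma)=\sum_{j\,:\,\gamma\subset Q_j}\F^{\Sigma_j}(\gamma)\qquad\text{for }\gamma\subset W.
\]

This sum is direct modulo $\F^B(\gamma)$. To see this, let $y_j\in\F^{\Sigma_j}(\gamma)$ with $\sum y_j\in\F^B(\gamma)$. The subgroups $\ext^pN_j$ are independent modulo $\ext^pN_0$, so each $y_j$ lies in $\ext^pN_0$. For $j\geq2$ we get $y_j=\pi_j(y_j)\in\F^B(\gamma)$, and then also $y_1\in\F^B(\gamma)$.

For $Y=W$, $Q_j$ or $Q_j^\circ$, let $\F^B|_Y$ be the cosheaf which equals $\F^B$ on the cones with relative interior in $Y$, and is zero elsewhere. Put $\G_j=\F^{\Sigma_j}/(\F^B|_{Q_j})$. By (G1), this cosheaf is zero outside $P_j$. We have obtained an exact sequence of cosheaves
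\begin{equation}\label{eq:ses}
0\to\F^B|_W\to\F^\Sigma\to\bigoplus_j\G_j\to0.
\end{equation}
Taking ranks at the origin gives the formula for the Betti numbers.

\subsubsection*{Step 3: vanishing}
Let $\gamma\subset W$. Only the indices $j$ with $\gamma\subset Q_j$ contribute to the homology at $\gamma$, and we consider only those. We claim that
\begin{equation}\label{eq:local}
H^\gamma_\bullet(\F^B|_{Q_j})=0\qquad\text{and}\qquad H^\gamma_\bullet(\F^B)\xrightarrow{\ \sim\ }H^\gamma_\bullet(\F^B|_{Q_j^\circ}).
\end{equation}
We may compute these groups in a subdivision of $B$ which is a product in the coordinates $(s,w-\varphi(s))$. By \eqref{eq:FB}, the coefficients depend only on $s$. Each complex is therefore the tensor product of one fixed complex of free groups, coming from $S$, with the constant coefficient complex of $K_j$, of $\R^k$ or of the interior of $K_j$, at a boundary point of $K_j$. The first of these is acyclic, since $K_j$ is convex. The other two have homology $\Z$ in degree $k$, generated by the fundamental class. This proves \eqref{eq:local}.

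The first part of \eqref{eq:local} gives $H^\gamma_\bullet(\G_j)\cong H^\gamma_\bullet(\F^{\Sigma_j})$, which is concentrated in degree $d$. By \eqref{eq:ses}, the map $H_q^\gamma(\F^B|_W)\to H_q^\gamma(\F^\Sigma)$ is then surjective for $q<d$. Next, consider the exact sequence
\[
0\to\F^B|_W\to\F^B\to\bigoplus_j\F^B|_{Q_j^\circ}\to0.
\]
By \eqref{eq:local}, the last two terms have homology only in degree $d$. Hence $H_q^\gamma(\F^B|_W)=0$ for $q<d-1$, and $H_{d-1}^\gamma(\F^B|_W)$ is generated by the boundaries $\partial z$ of classes $z\in H_d^\gamma(\F^B|_{Q_j^\circ})$. It remains to show that each $\partial z$ bounds in $\Sigma$.

By \eqref{eq:local} and Poincar\'e duality on $B$, we have $z=(u\,\lrcorner\,\Lambda_\alpha)_{\gamma\subseteq\alpha\subset Q_j}$ for some functional $u$ on $\F^B_{d-p}(\gamma)$. As this group is saturated, $u$ extends to an element of $\ext^{d-p}N^*$. Since $\Sigma_j$ is balanced, the chain $(u\,\lrcorner\,\Lambda_\alpha)_{\gamma\subseteq\alpha\subset\Sigma_j}$ is a cycle. Therefore
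\[
\partial z=-\partial\,(u\,\lrcorner\,\Lambda_\alpha)_{\gamma\subseteq\alpha\subset P_j},
\]
which is a boundary in $\Sigma$. Thus $\Sigma$ satisfies (V), and Theorem \ref{thm:glue} follows from Theorem \ref{thm:crit}.\qed

\section{Fans with prescribed Betti numbers}\label{sec:real}

In this section, we start from a Bergman fan with the required value of $h_d$, and adjust $h_{d-1},\dots,h_1$ in turn. Each adjustment is one application of Theorem \ref{thm:glue}, and leaves the higher entries unchanged.

\subsection{Corners}
Let $1\leq i\leq d-1$, and let $H$ be a set with $c+i$ elements, where $c\geq0$. Put
\[
N_0=(\Z^{H\sqcup\{a,b\}}/\Z\mathbf 1)\oplus\Z^{d-i-1},\qquad \mu(x)=\min_{e\in H}x_e.
\]
Let $B\subset(N_0)_\R$ be the set of points for which at most $i-1$ of the coordinates $x_e$, $e\in H$, exceed $\mu$. Normalizing one coordinate in $H$ to be zero, we have $B=S\times\R^{d-i+1}$, where $S$ is the Bergman fan of the uniform matroid of rank $i$ on $H$. So $B$ is a local TPD space of dimension $d$, with
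\begin{equation}\label{eq:hB}
h_j(B)=\mc cj\ \text{ for }j<i,\qquad h_j(B)=0\ \text{ for }j\geq i.
\end{equation}

The groups $\F_p^B(\gamma)$ are saturated. It suffices to check this for $S$. At the cone spanned by the basis vectors indexed by $J\subset H$, with $|J|\leq i-1$, the group $\F_p^S$ is generated by the wedge products $\mathbf e_I$ with $|I|=p$ and $|I\cup J|\leq i-1$. Fix $e_0\in H\setminus J$. Since the basis vectors sum to zero, the products with $e_0\notin I$ already generate, and they are part of a basis of $\ext^p(\Z^H/\Z\mathbf 1)$.

We divide $B$ into three regions, using $\varphi=(\mu,\mu,0)$:
\[
Q_1=\{x_a\geq\mu,\ x_b\geq\mu\},\qquad Q_2=\{x_a\leq\mu\},\qquad Q_3=\{x_b\leq\mu\leq x_a\}.
\]

\begin{definition}
A $d$-dimensional fan $\Sigma\subset N_\R$ has a \emph{corner of type $(i,c)$} if there is a saturated embedding $N_0\subset N$ such that $\Sigma\cap B=Q_1$ and $Q_1^\circ$ is open in $\Sigma$.
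\end{definition}

\begin{lemma}\label{lem:corner}
Let $2\leq i\leq d$, and let $M$ be a paving matroid of rank $i+1$ on $E$. Suppose that $a,b\in E$ are distinct free elements and that $E\setminus\{a,b\}$ spans $M$. Then $\Sigma_M\times\R^{d-i}$ has a corner of type $(i-1,|E|-i-1)$, with $H=E\setminus\{a,b\}$ and with $N_0$ the whole ambient lattice.
\end{lemma}
\begin{proof}
For $x\in Q_1$, a proper upper level set either has at most $i-1$ elements, or has $i$ elements and contains $a$. In both cases it is a flat, so $x$ lies in the fan. Conversely, a point of the fan has $x_a,x_b\geq\mu$, as otherwise a proper flat would contain $H$. Finally, let $x$ be a point of the fan with $x_a,x_b>\mu$. Then $\{e\mid x_e>\mu\}$ is a proper flat containing $a$ and $b$, so it has at most $i$ elements. Hence $x\in B$, and this shows that $Q_1^\circ$ is open in the fan.
\end{proof}

\subsection{Gluing at a corner}

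\begin{proposition}\label{prop:step}
Let $\Sigma$ be a local TPD space with a corner of type $(i,c)$, with $H$ as above. Let $M$ be a paving matroid of rank $i+1$ on $H\sqcup Y$, whose family $\Hy$ consists of $H$ (omitted if $c=0$) and $k$ further sets of size $i+1$. Suppose that $H$ is a flat and that $Y$ spans $M$, and put $c'=c+|Y|-1$. Then there is a local TPD space $\Sigma'$ with $h_j(\Sigma')=h_j(\Sigma)$ for $j>i$, and
\[
h_j(\Sigma')=h_j(\Sigma)+\bigl(\mc{c'}j-\mc cj\bigr)+\bigl(\mc{c+i}j-\mc cj\bigr)-k\,\delta_{ij}\qquad\text{for }j\leq i.
\]
If $i\geq2$ and $Y$ contains two free elements, then $\Sigma'$ has a corner of type $(i-1,c')$.
\end{proposition}
\begin{proof}
We apply Theorem \ref{thm:glue} with $\Sigma_1=\Sigma$. Put
\[
N_2=(\Z^{H\sqcup Y\sqcup\{b\}}/\Z\mathbf 1)\oplus\Z^{d-i-1},\qquad \Sigma_2=\{x\mid x|_{H\sqcup Y}\in\Sigma_M\}\cong\Sigma_M\times\R^{d-i}.
\]
Embed $N_0$ in $N_2$ by setting $x_y=x_a$ for all $y\in Y$. Taking $x_a$ to be one fixed coordinate $x_y$ defines a retraction $\pi_2$. It maps $\Sigma_2$ into $B$, since $M$ restricts on $H$ to the uniform matroid of rank $i$.

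We claim that $\Sigma_2\cap(N_0)_\R=Q_2$. The proper upper level sets in $H\sqcup Y$ of a point of $Q_2$ are flats of $M|_H$, hence of $M$. Conversely, a point of $(N_0)_\R$ with $x_a>\mu$ has a proper upper level set containing $Y$, which is not a flat because $Y$ spans. Moreover, $Q_2^\circ$ is open in $\Sigma_2$. Indeed, let $x\in\Sigma_2$ satisfy $x_y<\mu$ for all $y\in Y$. Its largest proper upper level set is a flat containing the hyperplane $H$, hence equal to $H$, so all the $x_y$ coincide.

Define $N_3$ and $\Sigma_3$ in the same way, exchanging the roles of $a$ and $b$. Here we use the paving matroid of rank $i+1$ on $H\sqcup Y'$ with $|Y'|=i+1$ and no further sets. Thus $\Sigma_3\cap(N_0)_\R=\{x\in B\mid x_b\leq\mu\}$, and $Q_3^\circ$ is open in $\Sigma_3$. This gives (G1) and (G2).

The pairwise intersections of the $P_j$ lie in $(N_0)_\R$, and
\begin{gather*}
P_1\cap B\subset Q_1,\qquad P_2\cap(N_0)_\R=\{x\in B\mid x_a=\mu\},\\
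P_3\cap(N_0)_\R\subset\{x\in B\mid x_b\leq\mu\}.
\end{gather*}
Intersecting these sets in pairs gives (G3). Hence $\Sigma'=P_1\cup P_2\cup P_3$ is a local TPD space.

Since $\binom{|H|-1}{i}=\mc ci$, Lemma \ref{lem:paving} and \eqref{eq:hB} show that $h_j(\Sigma_2)-h_j(B)$ equals $\mc{c'}j-\mc cj-k\,\delta_{ij}$ for $j\leq i$, and zero for $j>i$. The same computation applies to $\Sigma_3$, with $c+i$ and $0$ in place of $c'$ and $k$. This gives the stated $h$-vector.

For the last assertion, let $a',b'\in Y$ be free. As $|Y|\geq i+1\geq3$, the set $H'=(H\sqcup Y)\setminus\{a',b'\}$ spans $M$. By Lemma \ref{lem:corner}, $\Sigma_2$ has a corner of type $(i-1,c')$ in the lattice $N_2$. Denote its data by $\mu'$, $B'$ and $Q_1'$. We show that it is also a corner of $\Sigma'$.

At a point of $Q_2^\circ$, all the coordinates in $H$ exceed $\mu'$. Since $|H|>i-2$, such a point is not in $B'$. Hence $P_2\cap B'=Q_1'$. A point of $P_1\cup P_3$ lying in $B'$ belongs to $(N_0)_\R$, so its coordinates in $Y$ all equal $x_a$. As $Y$ meets $H'$, we have $x_{a'}=x_{b'}=x_a\geq\mu'$, so the point lies in $Q_1'$. It is then in $\Sigma_2\cap(N_0)_\R=Q_2$, which forces $x_a=\mu'$. Therefore $\Sigma'\cap B'=Q_1'$, and $(Q_1')^\circ$ avoids the closed set $P_1\cup P_3$. Being open in $\Sigma_2$, it is open in $\Sigma'$.
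\end{proof}

To reach every integer value of $h_i$, we need enough choices of $k$. We obtain them by the method of Graham and Sloane \cite{GS80}.

\begin{lemma}\label{lem:pack}
Let $E$ be a set with $c+i+1$ elements, where $c\geq\max(i,2)$. Let $Y\subset E$ satisfy $|Y|\geq2(i+1)\sqrt c+3$, and let $a,b\in Y$ be distinct. Then there are at least $\mc c{i-1}$ subsets of $E\setminus\{a,b\}$ of size $i+1$, each with at least two elements in $Y$, any two of which share at most $i-1$ elements.
\end{lemma}
\begin{proof}
Put $g=|Y|-2$. By double counting, the number of $(i+1)$-subsets of $E\setminus\{a,b\}$ with at least two elements in $Y$ is at least
\[
\frac{g(g-1)}{i(i+1)}\binom{c+i-3}{i-1}\ \geq\ 4c\cdot\frac{c-1}{c+i-2}\,\mc c{i-1}\ \geq\ 2c\,\mc c{i-1}.
\]
Identify $E\setminus\{a,b\}$ with the cyclic group of order $c+i-1\leq2c$. At least $\mc c{i-1}$ of these subsets have the same sum, and two subsets with the same sum cannot differ by the exchange of one element.
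\end{proof}

\begin{proposition}\label{prop:family}
Let $c_1,\dots,c_d$ be integers with $c_d\geq2$ and $c_i\geq c_{i+1}+i$ for $i<d$, and put $c_{d+1}=0$. Let $k_1,\dots,k_d$ be integers with $0\leq k_i<\mc{c_i}{i-1}$, and suppose that $c_i-c_{i+1}\geq6d\sqrt{c_i}$ whenever $k_i>0$. Then there is a $d$-dimensional local TPD space with
\[
h_j=\mc{c_j}j-k_j+\varepsilon_j,\qquad\text{where}\quad\varepsilon_j=\sum_{i=j}^{d-1}\bigl(\mc{c_{i+1}+i}j-\mc{c_{i+1}}j\bigr),
\]
for $1\leq j\leq d$.
\end{proposition}
\begin{proof}
For $i<d$, take a set $E_i=H_i\sqcup Y_i$ with $|H_i|=c_{i+1}+i$ and $|Y_i|=c_i-c_{i+1}+1$. For $i=d$, take $E_d=Y_d$ of size $c_d+d+1$. In all cases $|E_i|=c_i+i+1$. Fix two elements of each $Y_i$.

If $k_i>0$, Lemma \ref{lem:pack} provides $k_i$ subsets of size $i+1$ which avoid these two elements. Together with $H_i$ when $i<d$, the chosen subsets define a paving matroid $M_i$ of rank $i+1$ in which the two elements are free. The set $Y_i$ spans $M_i$, because it contains a free element and has at least $i+1$ elements. In $M_d$, the complement of the two free elements spans: it has $c_d+d-1$ elements, which is at least $d+1$, and more than $d+1$ if $k_d>0$.

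The fan $\Sigma_{M_d}$ has $h_j=\mc{c_d}j-k_d\,\delta_{dj}$. If $d\geq2$, it has a corner of type $(d-1,c_d)$ by Lemma \ref{lem:corner}. Apply Proposition \ref{prop:step} with $M_{d-1},\dots,M_1$ in turn. In the resulting expression for $h_j$, the terms $\mc{c_i}j-\mc{c_{i+1}}j$ telescope, which gives the formula.
\end{proof}

\subsection{The realization theorem}
The function $\xi\mapsto\mc\xi j$ is increasing and convex for $\xi\geq0$. The number $\varepsilon_j$ is a sum of increments of this function, over intervals of total length at most $d^2$ whose left endpoints are at most $c_{j+1}$. Hence
\begin{equation}\label{eq:eps}
0\leq\varepsilon_j\leq\mc{\xi+d^2}j-\mc\xi j\qquad\text{for every }\xi\geq c_{j+1}.
\end{equation}

\begin{theorem}\label{thm:suff}
Let $d\geq1$.
\begin{enumerate}
\item If $h_1,\dots,h_d$ are positive integers with $\xi_i-\xi_{i+1}\geq10d\sqrt{\xi_i}$ for $1\leq i\leq d$, then $(1,h_1,\dots,h_d)$ is the $h$-vector of a $d$-dimensional local TPD space over $\Z$ with all weights one.
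\item For every M-sequence, with parameters $\xi_i$, there is such a space whose parameters $\xi_i'$ satisfy $\xi_i\leq\xi_i'\leq\xi_i+4d^2$ for all $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The hypothesis gives $\sqrt{\xi_j}\geq10d$ for all $j\leq d$. We choose $c_j$ and $k_j$ by descending induction, starting from $c_{d+1}=0$ and maintaining $c_j<\xi_j+1$. Note that $\varepsilon_j$ depends only on $c_{j+1},\dots,c_d$. Since $\xi_j-d^2\geq\xi_{j+1}+1>c_{j+1}$, inequality \eqref{eq:eps} gives
\[
\mc{\xi_j-d^2}j\leq h_j-\varepsilon_j\leq\mc{\xi_j}j .
\]
Let $c_j$ be the least nonnegative integer with $\mc{c_j}j\geq h_j-\varepsilon_j$, and let $k_j$ be the difference of the two sides. Then $\xi_j-d^2\leq c_j<\xi_j+1$, and
\[
0\leq k_j<\mc{c_j}j-\mc{c_j-1}j=\mc{c_j}{j-1}.
\]
Moreover,
\[
c_j-c_{j+1}\geq10d\sqrt{\xi_j}-d^2-1\geq9d\sqrt{\xi_j}\geq6d\sqrt{c_j}.
\]
So Proposition \ref{prop:family} applies, and produces the required $h$-vector.

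(2) Take $k_j=0$ and $c_j=\lceil\xi_j\rceil+d(d-j)+2$. By \eqref{eq:lovasz}, Proposition \ref{prop:family} applies. By \eqref{eq:eps} with $\xi=c_j$, the resulting fan has $c_j\leq\xi_j'\leq c_j+d^2$. Since $\xi_j\leq c_j\leq\xi_j+d^2+2$, the claim follows.
\end{proof}

\begin{corollary}\label{cor:density}
Fix $d\geq1$ and a nonzero commutative ring $R$. The $h$-vectors of $d$-dimensional local TPD spaces over $R$ are M-sequences. They include all but a proportion $O(n^{-1/2})$ of the M-sequences $(1,h_1,\dots,h_d)$ with $h_1\leq n$.
\end{corollary}
\begin{proof}
The first statement is Theorem \ref{thm:nec}. Let $D=d(d+1)/2$. By \eqref{eq:lovasz}, an M-sequence with $h_1\leq n$ has $\xi_j\leq n$, and so $h_j=O(n^j)$. If it fails the hypothesis of Theorem \ref{thm:suff}(1), then $\xi_{j+1}\leq\xi_j\leq\xi_{j+1}+10d\sqrt n$ for some $j$. Given the other entries, this leaves $O(n^{j-1/2})$ values for $h_j$. So there are $O(n^{D-1/2})$ such sequences.

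On the other hand, consider the integer vectors with $2d-2j+1\leq2d\,\xi_j/n\leq2d-2j+2$ for all $j$. For large $n$ they satisfy the hypothesis, so they are M-sequences by Theorems \ref{thm:suff} and \ref{thm:nec}. Their number is at least a positive constant times $n^D$.
\end{proof}

\begin{corollary}\label{cor:unimodal}
For every $d\geq3$, there is a $d$-dimensional local TPD space over $\Z$, with all weights one, whose Betti numbers are not log-concave. For $d\geq5$, there is one whose Betti numbers are not unimodal.
\end{corollary}
\begin{proof}
For a large integer $m$, take $h_j=\mc{(d+1-j)m}j$ for $2\leq j\leq d$, and $h_1=\lfloor h_d/(d+1)\rfloor$. Theorem \ref{thm:suff}(1) applies. We have $b_p=\sum_jh_j\binom{d-j}{p-j}$, and $h_j=o(h_1)$ for $j\neq1,d$. As $m\to\infty$,
\[
\frac1{h_1}\,(b_{d-2},\,b_{d-1},\,b_d)\longrightarrow\Bigl(\tbinom{d-1}2,\ d-1,\ d+2\Bigr).
\]
For $d\geq3$, the product of the outer entries exceeds the square of the middle one. For $d\geq5$, both outer entries exceed the middle one.
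\end{proof}

\begin{example}
Let $d=3$, $(c_1,c_2,c_3)=(300,32,30)$ and $k_1=k_2=k_3=0$. Proposition \ref{prop:family} gives a fan with $h$-vector $(1,303,591,4960)$. Its Betti numbers are $(1,306,1200,5855)$, and $1200^2<306\cdot5855$.
\end{example}

We end with two questions. The first concerns the sequences not covered by Theorem \ref{thm:suff}(1).

\begin{question}[The remaining sequences]
Is every M-sequence the $h$-vector of a local TPD space over $\Z$, possibly with weights $\pm1$?
\end{question}

By Corollary \ref{cor:unimodal}, any extension of the log-concavity theorem for matroids to other fans needs more than Poincar\'e duality and positive weights. The natural further hypothesis is that the Chow rings of all stars satisfy the Hodge--Riemann relations, that is, that the fan is K\"ahler in the sense of \cite{AP24}.

\begin{question}[K\"ahler fans]
Are the Betti numbers of a K\"ahler tropical fan log-concave?
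\end{question}

\end{document}
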